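\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\germ}{\mathcal{G}_\infty}
\newcommand{\an}{\mathcal{G}^\omega}
\newcommand{\boldhead}[1]{\bigskip\noindent{\bfseries #1}\par\nobreak\noindent}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}

\title{Analytic germs that don't extend to the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give four real-analytic germs of the line that generate a group with no extension to $\Homeo_+(\R)$. The obstruction survives passing to a finite index subgroup, adding dimensions, and replacing the line by any Hausdorff space. It is nevertheless unstable: the example lies in a one-parameter family of representations, all of whose other members lift. We also show that solvable groups of analytic germs always extend in dimension one, whereas $\Z^2$ need not extend in any higher dimension.
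\end{abstract}

\section{Introduction}

Let $\germ$ be the group of germs at $+\infty$ of orientation-preserving homeomorphisms of $\R$, and let $\pi:\Homeo_+(\R)\to\germ$ take a homeomorphism to its germ.

\begin{definition}
A \emph{lift} of a homomorphism $\rho:\Pi\to\germ$ is a homomorphism $\Phi:\Pi\to\Homeo_+(\R)$ with $\pi\Phi=\rho$. An \emph{extension} of a subgroup $\Gamma\subset\germ$ is a lift of its inclusion.
\end{definition}

Since $\germ$ is left-orderable, each of its countable subgroups has some faithful action on the line \cite[\S1.1.3]{DNR}. Navas asked whether one can find an action with the prescribed germs. Mann \cite[Proposition 1.6]{Mann} answered this with a finitely generated group that has no extension. Mann and Tshishiku \cite[Theorem 3.1]{MT} gave torsion-free examples in every dimension, and noted that the germs in their construction can be made smooth and infinitely tangent to the identity. They also posed the general problem of finding the obstructions to lifting a representation into a group of germs. In geometric terms, this asks when the holonomy of a compact leaf comes from a foliated bundle.

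Mann's argument uses nontrivial germs that are the identity on a sequence of intervals tending to $\infty$. Analytic germs cannot behave in this way, and the purpose of this paper is to show that they can fail to extend all the same.

\begin{definition}
The \emph{group of analytic germs} $\an$ consists of the real series
\[
\lambda z+c_0+c_1z^{-1}+c_2z^{-2}+\cdots,\qquad \lambda>0,
\]
that converge for large $|z|$, under composition.
\end{definition}

In the coordinate $x=1/z$, these are the germs of orientation-preserving real-analytic diffeomorphisms of $(\R,0)$. Restricting to large positive $z$ makes $\an$ a subgroup of $\germ$. In particular, it is torsion-free.

\begin{theorem}\label{main}
Let $\Gamma\subset\an$ be generated by
\[
2z,\qquad z+3,\qquad \sqrt{z^2+3},
\]
and the analytic germ $H(z)=z+O(1)$ satisfying $H(2z)=2\sqrt{H(z)^2+3}-3$. Then no finite index subgroup of $\Gamma$ extends to $\Homeo_+(\R)$.
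\end{theorem}

The proof uses little about the space on which the group is to act, and it gives the following.

\begin{corollary}\label{alldim}
Let $n\geq1$, and let $\gamma\in\Gamma$ act on $(\R\times\R^{n-1},0)$ by the germ $\gamma\times\id$. No finite index subgroup of $\Gamma$ acts with these germs by homeomorphisms of $\R^n$, or of any Hausdorff space containing a neighborhood of $0\in\R^n$ as an open subset.
\end{corollary}

\boldhead{An unstable obstruction}
The argument needs only three relations in $\Gamma$. Let
\[
\Pi=\langle a,b,c,h\mid aba^{-1}=b^2,\ \ aca^{-1}=c^4,\ \ hah^{-1}=b^{-1}ac\rangle .
\]
Replacing $\sqrt{z^2+3}$ by $\sqrt{z^2+s}$ gives representations $\rho_s:\Pi\to\an$ that depend analytically on $s>0$, with $\rho_3(\Pi)=\Gamma$. We determine which of them lift.

\begin{theorem}\label{family}
The representation $\rho_s$ lifts to $\Homeo_+(\R)$ if and only if $s\neq3$. For $s\neq 3$ it is realized, on both sides of $x=0$, by an action on $\R$ fixing $0$.
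\end{theorem}

Thus liftability is not a closed condition. In particular, it cannot be characterized by the vanishing of invariants that vary continuously with the representation.

\boldhead{Solvable groups}
No example in dimension one can be solvable. In higher dimensions the situation is quite different.

\begin{proposition}\label{solvable}
Every solvable subgroup of $\an$ extends to $\Homeo_+(\R)$.
\end{proposition}

\begin{proposition}\label{abelian}
For each $n\geq2$ there is a group of real-analytic germs of $(\R^n,0)$, isomorphic to $\Z^2$, no finite index subgroup of which is realized by homeomorphisms of $\R^n$.
\end{proposition}

Both propositions are short consequences of classical ideas. The first rests on the description of solvable groups of germs (see \cite{Ghys,Nakai}). The second is a discrete version of the monodromy obstruction to globalizing a local flow, studied by Palais \cite{Palais} and, for holomorphic vector fields, by Rebelo \cite{Rebelo}. Theorem \ref{main} is the principal new result. Its starting point is Mann's observation that a Baumslag--Solitar relation constrains the fixed points of any extension.

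\boldhead{What is not settled}
These results answer the extension question for analytic germs, but they fall short of a general criterion for lifting. We also do not know whether a counterexample in dimension one can consist of germs tangent to the identity, or of algebraic germs.

\section{Analytic germs and developing maps}

This section defines the representations $\rho_s$ and sets up the one tool used to prove Theorem \ref{main}. It ends with the proof of Proposition \ref{solvable}.

\subsection{The representations $\rho_s$}

We use Koenigs' linearization theorem \cite[\S8]{Milnor} in the following form.

\begin{fact}\label{koenigs}
If $G\in\an$ has leading coefficient $\lambda\neq1$, there is a unique $H\in\an$ with leading coefficient $1$ such that $H(\lambda z)=G(H(z))$. It depends analytically on any parameters on which $G$ depends analytically.
\end{fact}

For $s>0$, put
\[
A(z)=2z,\qquad B(z)=z+3,\qquad C_s(z)=z(1+s/z^2)^{1/2},\qquad G_s=B^{-1}AC_s .
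\]
For $z>0$ we have $C_s(z)=\sqrt{z^2+s}$. Hence $ABA^{-1}=B^2$ and $AC_sA^{-1}=C_s^4$. The leading coefficient of $G_s$ is $2$, so Fact \ref{koenigs} supplies $H_s$ with $H_sAH_s^{-1}=G_s$. Sending $a,b,c,h$ to $A,B,C_s,H_s$ defines $\rho_s:\Pi\to\an$. We write $g=b^{-1}ac\in\Pi$.

\subsection{Developing maps}

To treat Theorem \ref{main} and Corollary \ref{alldim} together, we allow a space of parameters.

\begin{definition}
Let $\rho:\Lambda\to\germ$ be a homomorphism and $Y$ a nonempty topological space. A \emph{globalization} of $\rho$ with parameter space $Y$ consists of an action $\Phi$ of $\Lambda$ by homeomorphisms on a space $X$, and an open embedding $j:(R,\infty)\times Y\to X$, such that for each $\gamma\in\Lambda$ there is $R_\gamma$ with
\[
\Phi(\gamma)\,j(z,y)=j(\rho(\gamma)z,y)\qquad\text{for all } z>R_\gamma,\ y\in Y .
\]
It is \emph{Hausdorff} if $X$ is.
\end{definition}

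A lift is a Hausdorff globalization in which $Y$ is a point and $X=\R$. Functions of a real variable will act on $\R\times Y$ through the first coordinate. An identity holds \emph{on} an interval $I$ if it holds on $I\times Y$, and \emph{near $\infty$} if it holds on some interval $(z_0,\infty)$. We write $T_\tau(w)=w+\tau$ and $M_\lambda(w)=\lambda w$.

\begin{lemma}\label{unique}
Let $I$ be $\R$ or a half-line $(p,\infty)$, and let $d:I\to I$ be a map all of whose forward orbits tend to $\infty$. Suppose that $E,F:I\times Y\to X$ agree near $\infty$, and that $Ed=\varphi E$ and $Fd=\varphi F$ for some bijection $\varphi$ of $X$. Then $E=F$.
\end{lemma}

\begin{proof}
Given $(z,y)$, for large $\ell$ we have
$E(z,y)=\varphi^{-\ell}E(d^\ell z,y)=\varphi^{-\ell}F(d^\ell z,y)=F(z,y)$.
\end{proof}

\begin{lemma}\label{develop}
Let $(X,\Phi,j)$ be a globalization of $\rho$. Suppose that $u\in\Lambda$ satisfies $\rho(u)=\theta T_\tau\theta^{-1}$, where $\theta\in\germ$ and $\tau>0$. Then there is a unique map $E:\R\times Y\to X$ such that
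\[
E=j\theta\ \text{ near }\infty,\qquad ET_\tau=\Phi(u)E .
\]
This map is an open embedding.
\end{lemma}

\begin{proof}
Choose $w_0$ so that, on $(w_0,\infty)$, the map $j\theta$ is an open embedding and $j\theta T_\tau=\Phi(u)j\theta$. For $\ell\geq0$, define $E=\Phi(u)^{-\ell}j\theta T_{\ell\tau}$ on $(w_0-\ell\tau,\infty)$. These definitions are compatible. Each gives an open embedding, and their domains increase to $\R\times Y$, so $E$ is an open embedding. It has the two required properties, and uniqueness follows from Lemma \ref{unique}.
\end{proof}

We call $E$ the \emph{developing map} of $(u,\theta)$.

\subsection{A warm-up: solvable groups extend}

Work in the coordinate $x=1/z$, and say that $f=x+\alpha x^{k+1}+\cdots$ with $\alpha\neq0$ has \emph{order} $k$. We need two standard facts about such germs \cite[\S6]{IY}.
\begin{enumerate}[i)]
\item The commutator of germs of distinct orders $p$ and $q$ has order $p+q$. The commutator of two germs of order $p$ is trivial or has order greater than $p$.
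\item A germ of order $k$ is the time-one map of a unique formal vector field $(\alpha x^{k+1}+\cdots)\partial_x$. Two such germs commute exactly when their vector fields are proportional.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{solvable}]
Let $\Lambda\subset\an$ be solvable and nontrivial. Since $\pi$ is surjective, we may conjugate $\Lambda$ by any element of $\germ$.

Suppose first that $\Lambda$ is abelian. A nontrivial analytic germ has no fixed points near $\infty$, so after a conjugation in $\germ$ we may assume that $T_1\in\Lambda$. A germ commuting with $T_1$ is the germ of a unique homeomorphism of $\R$ commuting with $T_1$. By uniqueness, these homeomorphisms form an extension.

Now suppose that $\Lambda$ is not abelian. Let $\Lambda_1$ be the subgroup of germs with derivative $1$, which is nontrivial because it contains the commutators. If a subgroup of $\Lambda_1$ contains germs $f_1,f_2$ of distinct orders $p,q$, then its derived subgroup contains $[f_1,f_2]$ and $[f_1,[f_1,f_2]]$, of distinct orders $p+q$ and $2p+q$. Iterating contradicts solvability. So all nontrivial elements of $\Lambda_1$ have one order $k$, and $\Lambda_1$ is abelian by i). By ii), their vector fields span a line, and this line is preserved by $\Lambda$.

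As $\Lambda\neq\Lambda_1$, Fact \ref{koenigs} lets us assume that $\Lambda$ contains $x\mapsto\lambda x$ with $\lambda\neq1$. The only lines of formal vector fields preserved by this map are spanned by monomials, so ours is spanned by $x^{k+1}\partial_x$. In the coordinate $w=x^{-k}$, $x>0$, this is a constant vector field. Every element of $\Lambda$ multiplies it by a constant, and so is affine in $w$ near $\infty$. The corresponding affine maps of $\R$ form an extension.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove the following statement, from which the theorem and its corollary follow quickly.

\begin{theorem}\label{strong}
Let $\Pi'\subset\Pi$ have finite index. Then the restriction of $\rho_3$ to $\Pi'$ has no Hausdorff globalization, for any parameter space.
\end{theorem}

The first two relations of $\Pi$ will force $g$ to act by its explicit formula on an entire half-line. That formula has a fixed point which attracts from one side. The third relation will force the same point to repel from both sides.

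Throughout this section we drop the subscript $s=3$. We regard $A$ and $B$ as maps of $\R$, and
\[
C(z)=\sqrt{z^2+3},\qquad G(z)=2\sqrt{z^2+3}-3
\]
as maps of $(0,\infty)$. Since $2\sqrt3>3$, the map $G$ sends $(0,\infty)$ into itself. The identity
\[
4(z^2+3)-(z+3)^2=3(z-1)^2
\]
shows that $G(z)\geq z$, with equality only at $z=1$. As $G$ is increasing, orbits in $(0,1)$ converge to $1$. On $(1,\infty)$, the map $G$ is a homeomorphism whose forward orbits tend to $\infty$ and whose backward orbits tend to $1$.

Suppose that $(X,\Phi,j)$ is a Hausdorff globalization of $\rho|_{\Pi'}$. Passing to a smaller subgroup, we may take $\Pi'$ to be normal. Let $k$ be its index, so that $\gamma^k\in\Pi'$ for all $\gamma\in\Pi$. Let $Q(w)=\sqrt w$. On $(0,\infty)$,
\begin{equation}\label{Q}
CQ=QT_3,\qquad AQ=QM_4 .
\end{equation}
For each $\gamma\in\Pi$, let $E_\gamma$ be the developing map of $(\gamma b^k\gamma^{-1},\rho(\gamma))$, and let $F_\gamma$ be that of $(\gamma c^k\gamma^{-1},\rho(\gamma)Q)$. These open embeddings $\R\times Y\to X$ are characterized by
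\begin{align*}
E_\gamma&=j\rho(\gamma)\ \text{ near }\infty, & E_\gamma T_{3k}&=\Phi(\gamma b^k\gamma^{-1})E_\gamma,\\
F_\gamma&=j\rho(\gamma)Q\ \text{ near }\infty, & F_\gamma T_{3k}&=\Phi(\gamma c^k\gamma^{-1})F_\gamma .
\end{align*}

\begin{lemma}\label{rules}
For $\gamma\in\Pi$ and $\delta\in\Pi'$, the following hold on $\R$.
\begin{enumerate}[i)]
\item $E_{\delta\gamma}=\Phi(\delta)E_\gamma$ and $F_{\delta\gamma}=\Phi(\delta)F_\gamma$.
\item $E_{\gamma b}=E_\gamma B$ and $E_{\gamma a}=E_\gamma A$.
\item $F_{\gamma c}=F_\gamma T_3$ and $F_{\gamma a}=F_\gamma M_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we check that the right side has the two properties characterizing the left side. Agreement near $\infty$ follows from the definitions and \eqref{Q}. The equivariance is immediate for i), and for the first identities in ii) and iii). For the remaining two, the relations of $\Pi$ give
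\begin{align*}
E_\gamma A\,T_{3k}&=E_\gamma T_{6k}A=\Phi(\gamma b^{2k}\gamma^{-1})E_\gamma A=\Phi\big((\gamma a)b^k(\gamma a)^{-1}\big)E_\gamma A,\\
F_\gamma M_4T_{3k}&=F_\gamma T_{12k}M_4=\Phi(\gamma c^{4k}\gamma^{-1})F_\gamma M_4=\Phi\big((\gamma a)c^k(\gamma a)^{-1}\big)F_\gamma M_4 .\qedhere
\end{align*}
\end{proof}

Next we use the fact that the two Baumslag--Solitar relations share the element $a$.

\begin{lemma}\label{forced}
We have $\Phi(g^k)E_1=E_1G^k$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
We first show that, for every $\gamma\in\Pi$,
\begin{equation}\label{compare}
F_\gamma=E_\gamma Q\qquad\text{on }(0,\infty).
\end{equation}
The two sides agree near $\infty$. Let $\delta=\gamma a^k\gamma^{-1}\in\Pi'$. By Lemma \ref{rules} and \eqref{Q},
\[
\Phi(\delta)F_\gamma=F_{\gamma a^k}=F_\gamma M_4^k,\qquad
\Phi(\delta)E_\gamma Q=E_\gamma A^kQ=E_\gamma QM_4^k .
\]
So \eqref{compare} follows from Lemma \ref{unique}.

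Applying \eqref{compare} to both $\gamma c$ and $\gamma$, we find that on $(0,\infty)$
\[
E_{\gamma c}Q=F_{\gamma c}=F_\gamma T_3=E_\gamma QT_3=E_\gamma CQ .
\]
Thus $E_{\gamma c}=E_\gamma C$ on $(0,\infty)$. Together with Lemma \ref{rules}, this gives
\[
E_{\gamma g}=E_{\gamma b^{-1}a}\,C=E_\gamma B^{-1}AC=E_\gamma G\qquad\text{on }(0,\infty).
\]
Because $G$ maps $(0,\infty)$ into itself, we may iterate to obtain $E_{g^k}=E_1G^k$ there. Finally, $E_{g^k}=\Phi(g^k)E_1$ by Lemma \ref{rules}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Put $\varphi=\Phi(g^k)$. The third relation of $\Pi$ gives $g^kh=ha^k$, so by Lemma \ref{rules}
\begin{equation}\label{linear}
\varphi E_h=E_{ha^k}=E_hA^k\qquad\text{on all of }\R .
\end{equation}

Extend the germ $H$ to $(0,\infty)$ by setting $\bar H(u)=G^{-\ell}H(2^\ell u)$ for large $\ell$, where $G^{-1}$ is taken on $(1,\infty)$. Then $\bar H$ is an increasing homeomorphism from $(0,\infty)$ onto $(1,\infty)$, and $\bar HA=G\bar H$. By Lemma \ref{forced}, $\varphi E_1\bar H=E_1\bar HA^k$. The maps $E_h$ and $E_1\bar H$ agree near $\infty$, so \eqref{linear} and Lemma \ref{unique} give
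\[
E_h=E_1\bar H\qquad\text{on }(0,\infty).
\]
Fix $y\in Y$ and let $u$ decrease to $0$. Then $E_h(u,y)=E_1(\bar H(u),y)$ converges both to $E_h(0,y)$ and to $E_1(1,y)$. Since $X$ is Hausdorff, these are the same point. Call it $P$.

The image of $E_h$ is an open neighborhood of $P$. It therefore contains a point $P'=E_1(z,y)$ with $0<z<1$, say $P'=E_h(u,y')$. By Lemma \ref{forced} and the injectivity of $E_1$, the point $P'$ is not fixed by $\varphi$, and
\[
\varphi^\ell(P')=E_1(G^{k\ell}z,y)\longrightarrow P\qquad\text{as }\ell\to\infty .
\]
On the other hand, \eqref{linear} gives $\varphi^\ell(P')=E_h(2^{k\ell}u,y')$. Since $E_h$ is an embedding and $P=E_h(0,y)$, we get $2^{k\ell}u\to0$, so $u=0$. But then \eqref{linear} says that $\varphi$ fixes $P'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{alldim}]
Let $\Gamma'\subset\Gamma$ have finite index. Then $\Pi'=\rho^{-1}(\Gamma')$ has finite index in $\Pi$. An extension of $\Gamma'$ would give a lift of $\rho|_{\Pi'}$, contrary to Theorem \ref{strong}.

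Now suppose that $\Gamma'$ acts as in Corollary \ref{alldim}, and choose a finite symmetric generating set. There are $\epsilon>0$ and an open ball $Y$ about $0\in\R^{n-1}$ such that each generator $\gamma$ acts by $\gamma\times\id$ on $(-\epsilon,\epsilon)\times Y$. These maps preserve the second coordinate. Hence every $\gamma\in\Gamma'$ acts by $\gamma\times\id$ on some $(-\epsilon_\gamma,\epsilon_\gamma)\times Y$, with the same $Y$. The map $j(z,y)=(1/z,y)$ now defines a Hausdorff globalization of $\rho|_{\Pi'}$, again a contradiction.
\end{proof}

\begin{remark}
The Hausdorff assumption is needed. Continue each element of $\an$ as an analytic diffeomorphism between terminal intervals of $(0,\infty)$, as far as possible. This defines a partial action, and every partial action by homeomorphisms between open sets has a globalization, in general a non-Hausdorff one \cite{Abadie}.
\end{remark}

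\section{Applications}

\subsection{Proof of Theorem \ref{family}}

Theorem \ref{strong} shows that $\rho_3$ does not lift. Let $s\neq3$. The two sides of $x=0$ can be treated separately, and the resulting actions glued at $0$. Conjugating by $z\mapsto-z$ preserves the series $A$ and $C_s$ and replaces $z+3$ by $z-3$. So it suffices to lift the representation in which $b$ is sent to $z+\beta$, for each of $\beta=3$ and $\beta=-3$, with $h$ sent to the corresponding linearizing germ.

Let $\sigma(z)=z|z|$, and define homeomorphisms of $\R$ by
\[
\tilde A=M_2,\qquad \tilde B=T_\beta,\qquad \tilde C=\sigma^{-1}T_s\sigma,\qquad \tilde G=\tilde B^{-1}\tilde A\tilde C .
\]
These have the right germs at $\infty$. They satisfy the first two relations of $\Pi$, because $\sigma M_2=M_4\sigma$. The sign of $\tilde G(z)-z$ is the sign of $s-\psi_\beta(z)$, where
\[
\psi_\beta(z)=\sigma\Big(\frac{z+\beta}{2}\Big)-\sigma(z).
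\]
We have $\psi_3'(z)=\frac12|z+3|-2|z|$. So $\psi_3$ decreases from $+\infty$ to $\psi_3(-3/5)=9/5$, increases to $\psi_3(1)=3$, and then decreases to $-\infty$. Also $\psi_{-3}(z)=-\psi_3(-z)$, which has only negative critical values.

Thus $\tilde G$ has finitely many fixed points. List the signs of $\tilde G-\id$ on the complementary intervals, \emph{from right to left}. The list is $(+,-)$ followed by a block $\varepsilon$, where
\[
\varepsilon=
\begin{cases}
(+,-)&\text{if }\beta=3\text{ and }9/5<s<3,\\
(-)&\text{if }\beta=3\text{ and }s=9/5,\\
\text{empty}&\text{otherwise.}
\end{cases}
\]
The list for $\tilde A$ is $(+,-)$.

Let $\alpha$ be the identity of $(-\infty,0]$ if $\varepsilon$ is empty. Otherwise, let $\alpha$ be a homeomorphism of $(-\infty,0]$ that fixes exactly the integers and has the periodic list of signs $\varepsilon\,\varepsilon\,\varepsilon\cdots$. Choose a homeomorphism $\R\to(0,\infty)$ equal to the identity near $\infty$, and use it to transport $\tilde A,\tilde B,\tilde C$ to $(0,\infty)$. Extend them over $(-\infty,0]$ by $\alpha$, $\id$ and $\id$ respectively, and call the results $\Phi(a),\Phi(b),\Phi(c)$. The first two relations still hold.

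Both $\Phi(a)$ and $\Phi(b)^{-1}\Phi(a)\Phi(c)$ equal $\alpha$ on $(-\infty,0]$. If $\varepsilon$ is empty, each has one further fixed point, with signs $(+,-)$ on $(0,\infty)$. If not, each has a discrete set of fixed points and the list of signs $(+,-)\,\varepsilon\,\varepsilon\cdots$.

Fixed point free homeomorphisms of open intervals that move points in the same direction are conjugate. So these two homeomorphisms of $\R$ are conjugate, and the conjugacy can be chosen independently on each component of the complement of the fixed set. On the rightmost component, choose the equivariant extension of the linearizing germ. Taking this conjugacy for $\Phi(h)$ gives the lift. \qed

\subsection{Foliations}

A \emph{foliated bundle} over a manifold $L$ is a bundle $(\tilde L\times X)/\pi_1(L)$, where $\pi_1(L)$ acts on $X$ by homeomorphisms. A global fixed point in $X$ gives a leaf that is a section.

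\begin{corollary}
There is a closed $4$-manifold $L$ and a real-analytic codimension one foliation, defined near $L\times\{0\}\subset L\times\R$ and having $L\times\{0\}$ as a leaf, with the following property. Its germ along this leaf is not homeomorphic to the germ along a section of any foliated bundle with Hausdorff fiber. The same holds for all its finite covers.
\end{corollary}

\begin{proof}
Since $\Pi$ is finitely presented, it is the fundamental group of a closed real-analytic $4$-manifold $L$. Every representation $\pi_1(L)\to\an$ is the holonomy of an analytic foliation near $L\times\{0\}$ \cite{Haefliger}. Use $\rho_3$. The holonomy of a leaf is preserved up to conjugacy by homeomorphisms of germs of foliations. So a foliated bundle as in the statement, over $L$ or a finite cover, would give a Hausdorff globalization of $\rho_3$ on a finite index subgroup. This contradicts Theorem \ref{strong}.
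\end{proof}

\section{Other analytic germs that don't extend}

In dimension two, an orbit can travel around the fixed point while staying close to it. This gives a simpler obstruction, which needs no topology on the ambient space.

\begin{proof}[Proof of Proposition \ref{abelian}]
For $t\in\C$, let $C_t(z)=z(1+t/z^2)^{1/2}$, a holomorphic germ at $\infty$ in the Riemann sphere. Since $C_t(z)^2=z^2+t$ and $C_t(z)/z\to1$, we have $C_tC_{t'}=C_{t+t'}$. Thus $\Lambda=\{C_t: t\in\Z[i]\}$ is isomorphic to $\Z^2$. In the coordinate $x=1/z$ it is a group of real-analytic germs of $(\R^2,0)$, and we let it act on $(\R^n,0)$ trivially in the other coordinates.

A finite index subgroup contains $C_N$ and $C_{iN}$ for some integer $N\geq1$. Suppose that it is realized by homeomorphisms, and let $f_1,f_2$ be the commuting homeomorphisms with these two germs. On the plane where the other coordinates vanish, $f_1^{\pm1}$ and $f_2^{\pm1}$ agree with $C_{\pm N}$ and $C_{\pm iN}$ in some region $|z|>R$, with $R^2>N$.

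Choose an integer $\ell$ with $\ell N>R^2$, and a point $z_0$ with $z_0^2=-(1+i)\ell N$. Apply the word
\[
f_2^{-2\ell}f_1^{-2\ell}f_2^{2\ell}f_1^{2\ell}
\]
to $z_0$, one letter at a time. The value of $z^2$ moves once around the square with vertices $(\pm1\pm i)\ell N$, so the orbit stays in $|z|>R$. Each letter continues the square root along a segment of this square. The square winds once around $0$, so the orbit ends at $-z_0$. Since $f_1$ and $f_2$ commute, it also ends at $z_0$, which is impossible.
\end{proof}

\end{document}
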